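# A short proof of the low Mach number limit with no-slip walls and large temperature variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Jiang, Ju and Ou recently proved estimates, uniform in the Mach number, for the full compressible Navier–Stokes equations with no-slip boundary condition, well-prepared data and large temperature variations. We give a short proof of their theorem. A thermal corrector reduces the estimate of the time derivatives to one energy identity. The spatial derivatives are then controlled by two scalar damped equations, one for the Laplacian of the pressure and one for its boundary trace. The proof also removes their restriction on the heat conductivity, their assumption that the domain is simply connected, and their hypotheses on second time derivatives.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $n$. Fix $\mu>0$, $2\mu+3\lambda\ge0$ and $\kappa>0$. Write
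$$
\dot f=f_t+u\cdot\nabla f,\qquad \mathcal Lu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\qquad \Phi=\tfrac\mu2|\nabla u+\nabla u^{\mathsf T}|^2+\lambda(\operatorname{div}u)^2 .
$$
With the normalization of [GJJO], the equations at Mach number $\varepsilon\in(0,1]$ are
$$
\begin{aligned}
&\dot\rho+\rho\operatorname{div}u=0,\qquad p=\rho\Theta=1+\varepsilon q,\\
&\rho\dot u+\varepsilon^{-1}\nabla q=\mathcal Lu,\\
&\rho\dot\Theta+p\operatorname{div}u=\kappa\Delta\Theta+\varepsilon^2\Phi,\\
&u=0,\quad \partial_n\Theta=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1.1}
$$
They imply two forms of the pressure equation:
$$
\varepsilon\dot q+p\operatorname{div}u=\rho\dot\Theta,\tag{1.2}
$$
$$
\varepsilon\dot q+2p\operatorname{div}u=\kappa\Delta\Theta+\varepsilon^2\Phi.\tag{1.3}
$$

We write $\|\cdot\|_k$, $\|\cdot\|$ and $|\cdot|_r$ for the norms of $H^k(\Omega)$, $L^2(\Omega)$ and $L^r(\Omega)$, with $H^{-1}=(H^1_0)'$. On a time interval $[0,T]$ we abbreviate $L^r(0,T;H^k)$ to $L^rH^k$ and $C([0,T];H^k)$ to $CH^k$. Put
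$$
X=\{z\in CH^1\cap L^2H^2:\ z_t\in L^2L^2\}.
$$

Time derivatives at $t=0$ are computed from the equations. We call initial data *admissible* if

- $\rho_0\in H^2$ and $u_0,\Theta_0\in H^3$, with $\rho_0,\Theta_0>0$ on $\overline\Omega$;
- $u_0=u_t(0)=0$ and $\partial_n\Theta_0=0$ on $\partial\Omega$.

A *strong solution* is a solution of (1.1) with $\rho,\Theta>0$ on $\overline\Omega\times[0,T]$ and
$$
\rho\in CH^2,\qquad u,\Theta\in CH^3,\qquad \Theta\in L^2H^4,\qquad u_t,\Theta_t\in X .
$$
For such a solution define
$$
\begin{aligned}
E(t)&=\|(\rho,q,u)\|_2+\|\Theta\|_3+\|(u_t,q_t)\|+\|(\Theta_t,\varepsilon^2u_t)\|_1,\\
D(t)&=\|u\|_3+\|\Theta\|_4+\|u_t\|_1+\|\Theta_t\|_2+\varepsilon^{-1}\|\nabla q\|_1,\\
N(T)&=\sup_{[0,T]}E+\|D\|_{L^2(0,T)} .
\end{aligned}
$$

**Theorem 1.** For every $M\ge1$ there are $\varepsilon_0,T_0,K>0$, depending only on $\Omega,\mu,\lambda,\kappa,M$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let admissible data satisfy
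$$
E(0)\le M,\qquad \rho_0,\Theta_0\ge 1/M.\tag{1.4}
$$
Then (1.1) has a unique strong solution on $[0,T_0]$, and
$$
N(T_0)\le K,\qquad \rho,\Theta\ge 1/(2M).
$$

**Corollary 2.** For a family of such solutions with $\varepsilon\to0$, a subsequence of $(\rho,u,\Theta)$ converges weakly-$*$ in $L^\infty(H^2\times H^1\times H^2)$ to a limit $(r,\omega,\bar\Theta)$. We have $r\bar\Theta=1$, and there is $\pi\in L^2H^1$ such that
$$
r(\omega_t+\omega\cdot\nabla\omega)+\nabla\pi=\mathcal L\omega,\qquad
r(\bar\Theta_t+\omega\cdot\nabla\bar\Theta)=\operatorname{div}\omega=\tfrac\kappa2\Delta\bar\Theta .\tag{1.5}
$$
Moreover $\omega=0$ and $\partial_n\bar\Theta=0$ on $\partial\Omega$, and the initial value of the limit is the weak $H^2$ limit of the data.

### 1.2. Previous results

For heat-conducting flows with large temperature variations, Alazard [A] obtained uniform estimates in domains without boundary. Ju and Ou [JuO] and Sun [Su] treated slip boundary conditions. Jiang and Ou [JiO] treated bounded domains when $\kappa=0$.

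The no-slip problem with $\kappa>0$ was solved by Gu, Jiang, Ju and Ou [GJJO, Theorems 1.5 and 1.6]. To my knowledge theirs is the only previous proof. In addition to admissibility and (1.4), they assume that

1. $\kappa<4\mu+2\lambda$, which is their condition $\beta>0$;
2. $\Omega$ is simply connected;
3. $\varepsilon\nabla u_t$, $\varepsilon\nabla q_t$, $\varepsilon^2u_{tt}$, $\varepsilon^2q_{tt}$ and $\varepsilon\Theta_{tt}$ are uniformly bounded in $L^2$ at $t=0$, with corresponding further regularity and compatibility of the data.

They bound the norms
$$
\|(\rho,q,\Theta)\|_{L^\infty H^2},\quad \|(u,\Theta_t)\|_{L^\infty H^1},\quad \|(\rho_t,u_t,q_t)\|_{L^\infty L^2},\quad \|(u,\nabla\Theta)\|_{L^2H^3},\quad \|(u_t,\nabla\Theta_t)\|_{L^2H^1},
$$
and they bound $\rho$ and $\Theta$ from below. Since $\rho_t=-\operatorname{div}(\rho u)$, Theorem 1 gives all of these bounds. Their solutions also have some extra, non-uniform regularity, which Proposition 3(b) below recovers. Thus Theorem 1 and Corollary 2 contain their results.

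### 1.3. What is new

Assumptions 1–3 are removed, but the main contribution is the proof.

The proof in [GJJO] uses two symmetrizations of the system, weighted estimates for the twice time-differentiated equations, and a theorem on the evolutionary Stokes problem with boundary data of fractional time regularity. It also carries out two rounds of interior, tangential and normal estimates in boundary charts. We replace these by two arguments.

**Time derivatives.** From $(u_t,\Theta_t)$ we subtract a corrector that satisfies the limiting constraint $2\operatorname{div}u=\kappa\Delta\Theta$ and the boundary conditions exactly. The remaining temperature is of size $\varepsilon$, so the elementary energy identity for *small* temperature variations applies. The corrector is built from a heat equation and a time-independent lifting (Lemma 4).

**Space derivatives.** A function is controlled in $H^2$ by its Laplacian and its boundary trace. The Laplacian of $q$ solves a damped transport equation. Since $u=0$ on the wall, the trace of $q$ solves an ordinary differential equation, and Lemma 5 shows that this equation is damped too.

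Several ingredients have a history. Comparison with a solution of the limit problem is a familiar device for well-prepared data [KM]. The density–velocity–temperature energy is classical [MN] and also appears in [A, GJJO]. The use of a lifting to restore the no-slip condition is suggested by [GJJO], although our lifting is different. The equation for $\Delta q$ is a form of the effective viscous flux identity [H]. Lemma 5 adapts Crouzeix's distance-function argument for the operator $\operatorname{div}\Delta^{-1}\nabla$ [Cr]; see also [Co].

## 2. Standard tools

We use the following linear facts. None of them involves $\varepsilon$.

**Sobolev inequalities.** We have $\|fg\|_k\le C\|f\|_2\|g\|_k$ for $k=-1,0,1,2$, and
$$
\|fg\|\le C\|f\|_1\|g\|_1,\quad |f|_6\le C\|f\|_1,\quad |f|_3\le C\|f\|^{1/2}\|f\|_1^{1/2},\quad |f|_\infty\le C\|f\|_1^{1/2}\|f\|_2^{1/2}.\tag{2.1}
$$
For $k\ge1$, with $C$ independent of $T$,
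$$
\|z\|_{L^\infty H^k}\le C\big(\|z(0)\|_k+\|z\|_{L^2H^{k+1}}+\|z_t\|_{L^2H^{k-1}}\big).\tag{2.2}
$$
To see (2.2), apply a fixed extension operator to $\mathbb R^3$ and differentiate the squared $H^k(\mathbb R^3)$ norm.

**Elliptic regularity.** We use the usual $H^k$ estimates for the Dirichlet and Neumann Laplacians and for $\mathcal L$ with the Dirichlet condition. We also use the stationary Stokes problem [G, Chapter IV]
$$
-\Delta v+\nabla\pi=w,\qquad \operatorname{div}v=g,\qquad v|_{\partial\Omega}=0,\qquad \textstyle\int\pi=0 .
$$
If $\int g=0$, it has a unique weak solution, and $\|v\|_1\le C(\|w\|_{-1}+\|g\|)$. If $g=0$, then $\|v\|_{k+2}+\|\pi\|_{k+1}\le C\|w\|_k$ for $k=0,1$.

**Transport** [DL, V]. Let $u\in L^\infty(H^3\cap H^1_0)$. If $z\in CL^2$ and $\dot z\in L^1L^2$, then
$$
\tfrac{d}{dt}\|z\|^2=2\int z\dot z+\int z^2\operatorname{div}u.\tag{2.3}
$$
For $\rho_0\in H^2$ the continuity equation has a unique solution in $CH^2$, and
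$$
\|\rho(t)\|_2\le\|\rho_0\|_2\exp\Big(C\int_0^t\|u\|_3\Big).\tag{2.4}
$$

**Parabolic equations** [LM]. Let $\rho\in CH^2$ be positive, with $\rho_t\in CH^1$. Let $A$ be either $-\mathcal L$ with form domain $V=H^1_0$, or a positive multiple of the Neumann operator $-\Delta$ with $V=H^1$. For $f\in L^2V'$ and $z(0)\in L^2$, each of the equations
$$
\rho z_t+Az=f,\qquad (\rho z)_t+Az=f
$$
has a unique solution in $CL^2\cap L^2V$. If $f\in L^2L^2$ and $z(0)\in V$, the solution lies in $X$. For the first equation and $T\le1$,
$$
\|z\|_X\le C\big(\|z(0)\|_1+\|f\|_{L^2L^2}\big).\tag{2.5}
$$
Here $C$ depends on $\rho$ only through $\inf\rho$ and $\sup\rho$, as one sees by testing with $z_t$ and then using elliptic regularity.

We also need local existence for fixed $\varepsilon$. Results of this kind are classical [V, VZ]. The appendix proves the exact version used here.

**Proposition 3.** Fix $\varepsilon>0$.

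(a) Admissible data generate a unique strong solution on some interval $[0,T]$. The time $T$ is bounded below in terms of $\varepsilon$ and an upper bound for $\|\rho_0\|_2+\|(u_0,\Theta_0)\|_3+|(1/\rho_0,1/\Theta_0)|_\infty$.

(b) Suppose also that $u_t(0),\Theta_t(0)\in H^2$ and $\partial_n\Theta_t(0)=0$, as is the case for the data in [GJJO]. Then $\rho_{tt}\in CL^2$ and $u_{tt},\Theta_{tt}\in CL^2\cap L^2H^1$ on every interval $[0,T]$ on which the strong solution exists.

## 3. Two elliptic lemmas

Let $d\in C^\infty(\overline\Omega)$ equal $-\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, and extend the normal by $n=\nabla d$. Then $(n\cdot\nabla)n=0$ near $\partial\Omega$. Repeated indices are summed.

If a vector field $v\in H^3$ vanishes on $\partial\Omega$, its derivatives along $\partial\Omega$ vanish as well. Hence
$$
\operatorname{div}v=n\cdot\partial_nv,\qquad \Delta v=\partial_n^2v+(\Delta d)\,\partial_nv\qquad\text{on }\partial\Omega.\tag{3.1}
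$$

Let $H^2_N=\{\zeta\in H^2:\partial_n\zeta=0\text{ on }\partial\Omega\}$. The first lemma gives a substitute for $\nabla\zeta$ that has the same divergence and the same mapping properties, but vanishes on the wall.

**Lemma 4.** There is a linear map $B:H^2_N\to H^1_0(\Omega)^3$ such that
$$
\operatorname{div}B\zeta=\Delta\zeta,\qquad \|B\zeta\|_{k-1}\le C\|\zeta\|_k\quad(k=0,1,2).
$$

*Proof.* Since $\int\Delta\zeta=0$, the Stokes problem provides a unique $b=B\zeta\in H^1_0$ with $\operatorname{div}b=\Delta\zeta$ and
$$
\int\nabla b:\nabla v=\int\Delta\zeta\;n_in_j\partial_jv_i\qquad\text{for all }v\in H^1_0\text{ with }\operatorname{div}v=0 .
$$
It satisfies $\|b\|_1\le C\|\Delta\zeta\|$, which is the case $k=2$.

For the other cases we use duality. Given $w\in H^1_0$, solve
$$
-\Delta v+\nabla\pi=w,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\qquad \textstyle\int\pi=0,
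$$
and put $\varphi=n_in_j\partial_jv_i-\pi$. Then $\|\varphi\|_1\le C\|w\|$, $\|\varphi\|_2\le C\|w\|_1$, and
$$
\int b\cdot w=\int\nabla b:\nabla v-\int\pi\Delta\zeta=\int\varphi\,\Delta\zeta .
$$
By (3.1), on $\partial\Omega$ we have $n\cdot\partial_nv=0$, and therefore
$$
\partial_n\varphi=n\cdot\partial_n^2v-\partial_n\pi=n\cdot(\Delta v-\nabla\pi)=-n\cdot w=0 .
$$
So we may integrate by parts twice without boundary terms:
$$
\int b\cdot w=-\int\nabla\varphi\cdot\nabla\zeta=\int\zeta\,\Delta\varphi .
$$
These two expressions give $\|b\|\le C\|\zeta\|_1$ and $\|b\|_{-1}\le C\|\zeta\|$. ∎

For $f\in H^2$, let $[f]$ denote the norm of its trace in the Hilbert space $H^{3/2}(\partial\Omega)/\mathbb R$. The trace theorem and Dirichlet regularity give
$$
[f]\le C\|f\|_2,\qquad \|\nabla f\|_1\le C\big(\|\Delta f\|+[f]\big).\tag{3.2}
$$
Put $\nu=2\mu+\lambda>0$ and $\nu'=3\mu+\lambda>0$.

**Lemma 5.** Let $u\in H^3\cap H^1_0$, $P\in H^2$ and $f=-\mathcal Lu+\nabla P$. Then
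$$
\Delta(P-\nu\operatorname{div}u)=\operatorname{div}f,\tag{3.3}
$$
$$
[P-\nu'\operatorname{div}u]\le C\big(\|f\|_1+\|\Delta P\|+\|u\|_2\big).\tag{3.4}
$$

*Proof.* Taking the divergence of $f$ gives (3.3).

Let $m=\|f\|_1+\|\Delta P\|+\|u\|_2$ and $\pi=P-(\mu+\lambda)\operatorname{div}u$. Then $\mu\Delta u=\nabla\pi-f$, and $\|\Delta\pi\|\le Cm$ by (3.3). Split $\pi=\pi_0+h$, where $\pi_0\in H^2\cap H^1_0$ and $h$ is harmonic. Then $\|\pi_0\|_2\le Cm$.

Adding a constant to $P$ does not affect (3.4), so we may assume $\int h=0$. Since $\nabla h=\mu\Delta u+f-\nabla\pi_0$, we get $\|h\|_1\le Cm$.

Now consider
$$
w=2\mu\,n\cdot u-d\,h\in H^2\cap H^1_0 .
$$
In its Laplacian the two terms $2n\cdot\nabla h$ cancel, leaving
$$
\Delta w=2n\cdot(\nabla\pi_0-f)+4\mu\nabla n:\nabla u+2\mu\,\Delta n\cdot u-h\,\Delta d .
$$
Thus $\|\Delta w\|_1\le Cm$, and so $\|w\|_3\le Cm$. On $\partial\Omega$ we have $u=0$, $d=0$ and $h=\pi$. By (3.1),
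$$
n\cdot\nabla w=2\mu\operatorname{div}u-\pi=\nu'\operatorname{div}u-P\qquad\text{on }\partial\Omega .
$$
Since $[n\cdot\nabla w]\le C\|w\|_3$, this proves (3.4). ∎

## 4. Proof of Theorem 1

The theorem follows from an a priori estimate.

**Proposition 6.** There is $K=K(\Omega,\mu,\lambda,\kappa,M)\ge M$ with the following property. For each $R\ge M$ there is $\delta\in(0,1]$ such that every strong solution on $[0,T]$ satisfying
$$
(1.4),\qquad T,\varepsilon\le\delta,\qquad N(T)\le R
$$
has $N(T)\le K$ and $\rho,\Theta\ge1/(2M)$.

In the proof, $C$ and $c$ denote positive constants that depend only on $\Omega,\mu,\lambda,\kappa,M$. Constants written $C_R$ may also depend on $R$. We choose $\delta$ so small that
$$
C_R\,(T^{1/4}+\varepsilon)\le1\tag{4.1}
$$
for each of the finitely many $C_R$ that occur. In particular, a quantity bounded by $C_R$ at each time has $L^2(0,T)$ norm at most $1$. By Hölder's inequality,
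$$
\int_0^TD\le RT^{1/2},\qquad \int_0^TD^{3/2}\le R^{3/2}T^{1/4}.\tag{4.2}
$$

### Step 1. The coefficients

From $\rho_t=-\operatorname{div}(\rho u)$ and $p=\rho\Theta$ we get
$$
\|\rho_t\|_1+\|p_t\|_1\le C_R.\tag{4.3}
$$
Hence $(\rho-\rho_0,\Theta-\Theta_0)$ is bounded by $C_RT$ in $H^1$ and by $C_R$ in $H^2$. By (2.1) it is bounded by $C_RT^{1/2}$ in $L^\infty$. Together with (2.4), (4.1), (4.2) and $p=1+\varepsilon q$, this gives
$$
\rho,\Theta\ge1/(2M),\qquad \|\rho\|_2+\|p\|_2\le C.\tag{4.4}
$$
In particular, the constant in (2.5) does not depend on $R$.

### Step 2. Time derivatives

Let $(U,\vartheta,Q)=(u_t,\Theta_t,q_t)$. Differentiating the momentum equation, the temperature equation and (1.3) gives
$$
\begin{aligned}
\rho\dot U-\mathcal LU+\varepsilon^{-1}\nabla Q&=F_1:=-\rho_t\dot u-\rho\,U\cdot\nabla u,\\
\rho\vartheta_t-\kappa\Delta\vartheta+\operatorname{div}U&=F_2:=-\rho_t\vartheta-(\rho u\cdot\nabla\Theta)_t+\varepsilon^2\Phi_t-\varepsilon(q\operatorname{div}u)_t,\\
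\dot Q+\varepsilon^{-1}(2\operatorname{div}U-\kappa\Delta\vartheta)&=F_3:=-U\cdot\nabla q+\varepsilon\Phi_t-2(q\operatorname{div}u)_t .
\end{aligned}\tag{4.5}
$$

**The sources.** By (2.1),
$$
|(u,q,\nabla\Theta)|_\infty\le C_R,\qquad |U|_3+|\nabla u|_\infty\le C_RD^{1/2}.
$$
Using also (4.3), we obtain
$$
\begin{aligned}
\|F_1\|&\le C_R(1+|U|_3),&\qquad \|\rho_t\vartheta\|+\|(\rho u\cdot\nabla\Theta)_t\|&\le C_R,\\
\|\Phi_t\|&\le C_RD^{1/2}\|U\|_1,&\qquad \|U\cdot\nabla q\|+\|(q\operatorname{div}u)_t\|&\le C_RD .
\end{aligned}
$$
For the term $\Phi_t$ we use $\varepsilon^2\|U\|_1\le R$ in $F_2$ and $\|U\|_1\le D$ in $F_3$. This gives
$$
\|F_1\|+\|F_2\|\le C_R(1+D^{1/2}+\varepsilon D),\qquad \|F_3\|\le C_R(1+D^{3/2}).
$$
By (4.1) and (4.2),
$$
\|F_1\|_{L^2L^2}+\|F_2\|_{L^2L^2}+\|F_3\|_{L^1L^2}\le1.\tag{4.6}
$$

**The corrector.** Let $\zeta$ solve
$$
\rho\zeta_t-\tfrac\kappa2\Delta\zeta=F_2,\qquad \partial_n\zeta|_{\partial\Omega}=0,\qquad \zeta(0)=\vartheta(0),
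$$
and put $b=\frac\kappa2B\zeta$. By (2.5), $\|\zeta\|_X\le C$. The operator $B$ is independent of time and extends by density to a bounded map $L^2\to H^{-1}$. So $b_t=\frac\kappa2B\zeta_t$, and Lemma 4 gives
$$
\|b\|_{CL^2}+\|b\|_{L^2H^1}+\|b_t\|_{L^2H^{-1}}\le C.\tag{4.7}
$$
By construction,
$$
\rho\zeta_t-\kappa\Delta\zeta+\operatorname{div}b=F_2,\qquad 2\operatorname{div}b-\kappa\Delta\zeta=0.\tag{4.8}
$$

Define
$$
W=U-b,\qquad S=\varepsilon^{-1}(\vartheta-\zeta).
$$
Then $W=0$ and $\partial_nS=0$ on $\partial\Omega$, and $S(0)=0$. Subtracting (4.8) from the last two equations of (4.5) gives
$$
\rho S_t-\kappa\Delta S+\varepsilon^{-1}\operatorname{div}W=0,\qquad \dot Q-\kappa\Delta S+2\varepsilon^{-1}\operatorname{div}W=F_3 .
$$
Finally, put $Y=\rho S$ and $Z=Q-Y$. The continuity equation gives $\dot Y=\rho S_t+J$, where $J=\rho u\cdot\nabla S-Y\operatorname{div}u$. Thus (4.5) becomes
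$$
\begin{aligned}
\rho\dot W-\mathcal LW+\varepsilon^{-1}\nabla(Y+Z)&=F:=F_1-\rho b_t-\rho u\cdot\nabla b+\mathcal Lb,\\
\dot Y-\kappa\Delta S+\varepsilon^{-1}\operatorname{div}W&=J,\\
\dot Z+\varepsilon^{-1}\operatorname{div}W&=F_3-J .
\end{aligned}\tag{4.9}
$$
We have $\|\rho b_t\|_{-1}\le C\|b_t\|_{-1}$ by (4.4), and $\|\rho u\cdot\nabla b\|_{-1}\le C_R\|b\|$. Hence (4.1), (4.6) and (4.7) give
$$
\|F\|_{L^2H^{-1}}\le C .
$$

**The energy identity.** Test the three equations (4.9) with $W$, $Y$ and $Z$. This is legitimate because $W\in L^2H^1_0$, $W_t\in L^2H^{-1}$, $Y,Z\in L^2H^1$ and $Y_t,Z_t\in L^2L^2$. The terms containing $\varepsilon^{-1}$ cancel exactly. With
$$
e=\tfrac12\int\big(\rho|W|^2+Y^2+Z^2\big),
$$
we obtain
$$
\begin{aligned}
&e'+\mu\|\nabla W\|^2+(\mu+\lambda)\|\operatorname{div}W\|^2+\kappa\int\rho|\nabla S|^2\\
&\qquad=\langle F,W\rangle+\int F_3Z+\int J(Y-Z)+\tfrac12\int(Y^2+Z^2)\operatorname{div}u-\kappa\int S\,\nabla\rho\cdot\nabla S .
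\end{aligned}
$$
Here $\mu+\lambda>0$ and $\|S\|^2\le Ce$. Moreover,
$$
\|J\|\le C_R\|\nabla S\|+CD\|Y\|,\qquad
\Big|\int S\,\nabla\rho\cdot\nabla S\Big|\le|S|_3|\nabla\rho|_6\|\nabla S\|\le C\|S\|^{1/2}\|S\|_1^{3/2}.
$$
The inequalities of Young and Poincaré therefore yield
$$
e'+c\|W\|_1^2\le C\|F\|_{-1}^2+\|F_3\|(1+e)+C_R(1+D)\,e .
$$
At $t=0$ we have $W=u_t(0)-b(0)$, $Y=0$ and $Z=q_t(0)$, so $e(0)\le C$. Gronwall's lemma, with (4.1), (4.2) and (4.6), bounds $\sup e$ and $\|W\|_{L^2H^1}$ by $C$. Since $U=W+b$ and $Q=Y+Z$,
$$
\|(u_t,q_t)\|_{L^\infty L^2}+\|u_t\|_{L^2H^1}\le C.\tag{4.10}
$$

Now rewrite the first two equations of (4.5) as
$$
(\rho\partial_t-\mathcal L)(\varepsilon^2U)=\varepsilon^2F_1-\rho u\cdot\nabla(\varepsilon^2U)-\nabla p_t,\qquad
(\rho\partial_t-\kappa\Delta)\vartheta=F_2-\operatorname{div}U .
$$
At each time, $\|\rho u\cdot\nabla(\varepsilon^2U)\|+\|\nabla p_t\|\le C_R$. So both right sides are bounded by $C$ in $L^2L^2$, and (2.5) gives
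$$
\|\varepsilon^2u_t\|_X+\|\Theta_t\|_X\le C.\tag{4.11}
$$

### Step 3. The pressure

Put $P=q/\varepsilon$. The momentum equation and (1.2) read
$$
-\mathcal Lu+\nabla P=f:=-\rho\dot u,\qquad \varepsilon\dot q+\operatorname{div}u=g:=\rho\dot\Theta-\varepsilon q\operatorname{div}u.\tag{4.12}
$$
At each time,
$$
\|u\|_2+\|u\cdot\nabla u\|_1+\|u\cdot\nabla\Theta\|_2\le C_R,\qquad \|q\operatorname{div}u\|_2\le C_RD .
$$
Hence (4.1), (4.4), (4.10) and (4.11) give
$$
\|f\|_{L^2H^1}+\|g\|_{L^2H^2}+\|u\|_{L^2H^2}\le C.\tag{4.13}
$$

**The Laplacian.** Apply $\Delta$ to the second equation of (4.12) and use (3.3):
$$
\varepsilon(\partial_t+u\cdot\nabla)\Delta q+\frac{\Delta P}{\nu}=r_1:=\Delta g+\frac{\operatorname{div}f}{\nu}-\varepsilon\big(\Delta u\cdot\nabla q+2\nabla u:\nabla^2q\big).
$$
The last bracket has $L^2$ norm at most $C\|u\|_3\|q\|_2\le C_RD$. So $\|r_1\|_{L^2L^2}\le C$. By (2.3),
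$$
\frac12\frac d{dt}\|\Delta q\|^2+\frac{\|\Delta P\|^2}{\nu}=\int r_1\Delta P+\frac12\int|\Delta q|^2\operatorname{div}u .
$$
Young's inequality and Gronwall's lemma give
$$
\|\Delta q\|_{L^\infty L^2}+\|\Delta P\|_{L^2L^2}\le C.\tag{4.14}
$$

**The trace.** The term $u\cdot\nabla q$ lies in $H^1_0$. So the trace of the second equation of (4.12) is
$$
\varepsilon q_t+\frac P{\nu'}=r_2:=g+\frac{P-\nu'\operatorname{div}u}{\nu'}\qquad\text{on }\partial\Omega .
$$
In particular, the trace of $q$ lies in $H^1(0,T;H^{3/2}(\partial\Omega))$. By (3.4), (4.13) and (4.14), we have $\int_0^T[r_2]^2\le C$. Taking the inner product with $P$ in $H^{3/2}(\partial\Omega)/\mathbb R$ gives
$$
\frac12\frac d{dt}[q]^2+\frac{[P]^2}{\nu'}\le[r_2]\,[P].
$$
Thus $\sup[q]^2+\int_0^T[P]^2\le C$.

Combine this with (4.14) and (3.2). Since also $\|q(t)\|\le\|q_0\|+\int_0^t\|q_t\|\le C$, we obtain
$$
\|q\|_{L^\infty H^2}+\|\nabla P\|_{L^2H^1}\le C.\tag{4.15}
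$$

### Step 4. Velocity and temperature

Elliptic regularity for $\mathcal L$ gives
$$
\|u\|_3\le C\big(\|\nabla P\|_1+\|f\|_1\big).
$$
By (4.11), $\varepsilon^2\|f\|_1\le C+\varepsilon^2C_R\le C$ at each time. With (4.13) and (4.15), this yields
$$
\|u\|_{L^2H^3}+\varepsilon^2\|u\|_{L^\infty H^3}\le C.\tag{4.16}
$$
In particular $\varepsilon^2\|\Phi\|_2\le C\varepsilon^2\|u\|_3^2\le C\|u\|_3$. So the right side of
$$
\kappa\Delta\Theta=\rho\dot\Theta+p\operatorname{div}u-\varepsilon^2\Phi
$$
is bounded by $C$ in $L^2H^2$. Also $\|\Theta(t)\|\le C$ by (4.11). Neumann regularity gives
$$
\|\Theta\|_{L^2H^4}\le C .
$$
Finally, (2.2) gives $\|u\|_{L^\infty H^2}+\|\Theta\|_{L^\infty H^3}\le C$.

Every term of $N(T)$ is now bounded by a constant independent of $R$. This proves Proposition 6. ∎

### Conclusion

Take $R=2K$, and let $\varepsilon_0=T_0=\delta$ be given by Proposition 6. For $\varepsilon\le\varepsilon_0$, let $[0,T^*)$ be the maximal interval of existence of the solution from Proposition 3.

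The function $N$ is continuous, and $N(0)\le M\le K$. For $T\le T_0$ with $T<T^*$, Proposition 6 excludes $K<N(T)\le2K$. Hence $N(T)\le K$ for all such $T$.

If $T^*\le T_0$, this bound, (4.4) and (4.16) allow us to apply Proposition 3(a) at times close to $T^*$ with a fixed existence time. That contradicts maximality. So $T^*>T_0$, and Theorem 1 follows. ∎

## 5. Proof of Corollary 2

This is the usual compactness argument. It needs only the following bounds, all of which are also among those stated in [GJJO]:

- $(\rho,q,\Theta)$ is bounded in $L^\infty H^2$;
- $u$ is bounded in $L^\infty H^1\cap L^2H^3$;
- $(\rho_t,q_t,u_t,\Theta_t)$ is bounded in $L^\infty L^2$.

Pass to a subsequence that converges weakly or weakly-$*$ in these spaces. By the Aubin–Lions–Simon lemma [Si],
$$
(\rho,\Theta)\to(r,\bar\Theta)\ \text{ in }CH^{7/4},\qquad u\to\omega\ \text{ in }CL^2\cap L^2H^2 .
$$
In particular $\rho$ and $\Theta$ converge uniformly, so $\rho\Theta=1+\varepsilon q$ gives $r\bar\Theta=1$. The products $\rho\dot u$ and $\rho\dot\Theta$ converge in distributions to the corresponding expressions in (1.5). The terms $\varepsilon\dot q$, $\varepsilon q\operatorname{div}u$ and $\varepsilon^2\Phi$ tend to zero in $L^1(\Omega\times(0,T_0))$. Thus (1.2) and (1.3) give the last two equalities in (1.5).

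The gradient $\nabla(q/\varepsilon)=\mathcal Lu-\rho\dot u$ is bounded in $L^2L^2$. So, along a further subsequence, $q/\varepsilon$ minus its spatial mean converges weakly in $L^2H^1$ to some $\pi$. This gives the momentum equation in (1.5). The boundary conditions pass to weak limits, and convergence in $CL^2$ identifies the initial values. ∎

## Appendix. Proof of Proposition 3

This is a routine fixed-point argument at fixed $\varepsilon$. Constants may now depend on $\varepsilon$ and on the bound for the data in Proposition 3(a).

Put $z=(u,\Theta)$, $Az=(-\mathcal Lu,-\kappa\Delta\Theta)$ and $V=(H^1_0)^3\times H^1$. The system consists of the continuity equation and
$$
\rho z_t+Az=\Psi(\rho,z):=-\rho u\cdot\nabla z+\big(-\varepsilon^{-2}\nabla(\rho\Theta),\ \varepsilon^2\Phi-\rho\Theta\operatorname{div}u\big).
$$
Admissibility gives $z_1:=\rho_0^{-1}\big(\Psi(\rho_0,z_0)-Az_0\big)\in V$.

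**An invariant set.** Let $\mathcal K$ be the set of all $y=(v,\tau)$ with
$$
y(0)=z_0,\qquad v|_{\partial\Omega}=0,\qquad \|y\|_{L^\infty H^3}+\|y_t\|_{L^\infty H^1}\le R .
$$
It is nonempty for large $R$. By weak-$*$ compactness it is complete in the norm of $\mathcal Y=CL^2\cap L^2H^1$.

Given $y\in\mathcal K$, let $\rho$ solve the continuity equation with velocity $v$. Take $T$ small in terms of $R$. The argument of Step 1, and interpolation of $y-z_0$ between $H^1$ and $H^3$, give
$$
|1/\rho|_\infty+\|\rho\|_2+\|y\|_{11/4}\le C,\qquad \|\rho_t\|_1\le C_R .
$$
Since $H^{11/4}\subset W^{1,\infty}$, it follows that
$$
\|\Psi(\rho,y)\|_1\le C,\qquad \|\partial_t\Psi(\rho,y)\|\le C_R .
$$

Solve $(\rho w)_t+Aw=\partial_t\Psi(\rho,y)$ with $w(0)=z_1$, and set $z=z_0+\int_0^tw$. Integration in time gives $\rho z_t+Az=\Psi(\rho,y)$. By (2.5),
$$
\|w\|_X\le C+C_RT^{1/2}(1+\|w\|_X).
$$
So $\|z_t\|_X\le C$ for small $T$, and elliptic regularity gives $\|z\|_{L^\infty H^3}\le C$. Fixing $R$ large and then $T$ small, we see that $y\mapsto z$ maps $\mathcal K$ into itself.

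**Contraction.** Take $y,y'\in\mathcal K$, and denote differences by a tilde. By (2.3),
$$
\|\tilde\rho\|_{L^\infty L^2}\le C_RT^{1/2}\|\tilde y\|_{\mathcal Y}.
$$
Also
$$
\rho\tilde z_t+A\tilde z=\tilde\Psi-\tilde\rho\,z'_t .
$$
On the right, the pressure gradient and $\tilde\rho z_t'$ have $V'$ norm at most $C_R(\|\tilde\rho\|+\|\tilde y\|)$. All other terms have $L^2$ norm at most $C_R(\|\tilde\rho\|+\|\tilde y\|_1)$. Testing with $\tilde z$ and applying Gronwall's lemma gives
$$
\|\tilde z\|_{\mathcal Y}\le C_RT^{1/2}\|\tilde y\|_{\mathcal Y}.
$$
For small $T$ there is therefore a fixed point. The same estimate proves uniqueness of strong solutions.

At the fixed point, $\Theta>0$ for small $T$. Also $z\in CH^{11/4}$ by interpolation, so $Az=\Psi-\rho z_t\in CH^1$ and $z\in CH^3$. The temperature equation then gives $\Delta\Theta\in L^2H^2$, hence $\Theta\in L^2H^4$. This proves (a).

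**Further regularity.** For any strong solution, $\rho_{tt}=-\operatorname{div}(\rho u)_t\in CL^2$, and hence $p_{tt}\in L^2L^2$. The function $w=z_t$ solves
$$
\rho w_t+Aw=k:=\partial_t\Psi-\rho_tw\in CL^2 .
$$
Consider either the velocity or the temperature component, and suppose that $k_t\in L^2V'$ for that component. Under the hypotheses of (b) we can solve
$$
(\rho y)_t+Ay=k_t,\qquad \rho_0\,y(0)=k(0)-Aw(0)\in L^2 .
$$
Uniqueness gives $w=w(0)+\int_0^ty$. So $w_t=y\in CL^2\cap L^2V$.

It remains to check that $k_t\in L^2V'$. The term $\rho u\cdot\nabla z_{tt}$ belongs to $L^2V'$ by integration by parts, since $u=0$ on $\partial\Omega$ and $z_{tt}\in L^2L^2$. In the velocity component, $\nabla p_{tt}\in L^2H^{-1}$, and all remaining terms lie in $L^2L^{3/2}\subset L^2V'$. Hence $u_{tt}\in CL^2\cap L^2H^1$. With this known, all remaining terms of the temperature component also lie in $L^2L^{3/2}$. This proves (b). ∎
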